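\documentclass[nofootinbib,tightenlines,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{4-dimensional spacetimes from a single scalar on the horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a Killing tensor is enough, with no assumption on the Petrov type, to fix a vacuum spacetime by two-dimensional data on a null boundary. For a non-degenerate Killing horizon we show that it is. A Killing tensor of valence two that commutes with the horizon Killing field induces a real scalar on the bifurcation surface, whose trace-free Hessian is holomorphic. If this scalar is constant, the tensor is reducible. Otherwise the metric has constant curvature, or is a Kerr--NUT--(anti-)de Sitter metric or a near-horizon limit of one. This holds exactly for analytic metrics and to infinite order at the horizon for smooth ones. The proof is local, allows any cosmological constant, and assumes neither axial symmetry nor asymptotic conditions. To identify the metric, the Killing equation is needed only through fourth order at the horizon, and third order is not enough. For an irreducible tensor and a closed bifurcation surface, the conformal structure and the scalar determine the spacetime up to scale.
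\end{abstract}

\maketitle

\section{Introduction}

Holography asks how much of a spacetime can be read off from its boundary. In classical general relativity two intersecting null hypersurfaces determine the region to their future \cite{Sachs}, but their data are free functions of three variables. Goswami and Ellis \cite{GE} proposed that a hidden symmetry lowers this number:
\begin{quote}
\textbf{Reduction to two dimensions:} \textit{In a vacuum spacetime of Petrov type D with a non-trivial Killing tensor, the bulk is encoded by conformal scalar fields on the screen of a null hypersurface.}
\end{quote}
Their fields are four complex components of the Lanczos potential. Their argument uses a stationary and an axial Killing field as well as the Petrov type, and they leave less symmetric geometries open.

The vacuum metrics of type D are known in closed form, so that assumption already fixes the bulk up to a few constants. It is therefore natural to ask whether the Killing tensor can do the work by itself. Bifurcate Killing horizons are a good test. Their free data are an arbitrary metric and an arbitrary rotation form on a two-surface \cite{Moncrief,Racz,KP}. They include distorted black holes \cite{GH}, and in general they have no second Killing field and are not algebraically special.

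Throughout, a Killing tensor is a symmetric $F_{ab}$ with $\nabla_{(a}F_{bc)}=0$. It is \emph{reducible} if it is locally a linear combination, with constant coefficients, of the metric and symmetric products of Killing fields. We prove the following.
\begin{quote}
\textbf{Rigidity from the horizon:} \textit{An analytic solution of $R_{ab}=\Lambda g_{ab}$ with a bifurcate Killing horizon has an irreducible Killing tensor commuting with the horizon Killing field if and only if, near the horizon, it is locally a Kerr--NUT--(anti-)de Sitter metric with mass and NUT parameter not both zero.}
\end{quote}
The precise statement, which also covers smooth metrics, is Theorem \ref{main} with its corollaries. Type D and the second Killing field are now conclusions, and one real scalar replaces the four complex ones. In exchange, the null boundary has to be a horizon. We do not use the derivation in \cite{GE}, which applies the scalar wave operator to tetrad components of a tensor and so omits connection terms.

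The closest earlier results assume the algebraic type, or an object that forces it. Lewandowski and collaborators characterise the Kerr--(anti-)de Sitter horizons by requiring type D on the horizon \cite{LP,DLP,LS}. Cole, R\'acz and Valiente Kroon impose Killing spinor data on the bifurcation surface \cite{CRV}. The uniqueness theorems for Kerr--NUT--(anti-)de Sitter space assume a closed conformal Killing--Yano tensor \cite{HOY,KFK} or an alignment of the Weyl tensor \cite{MS}. Type D gives a conformal Killing tensor \cite{WP}, but a Killing tensor carries no such direct restriction on the Weyl tensor. The related studies of Killing tensors that we know start from two commuting Killing fields \cite{Carter,Brink,AB,Vollmer,Kokkinos}. Markakis \cite{Markakis} records the conjecture that the only integrable stationary axisymmetric vacua are those of the Kerr or Kerr--de Sitter class. Our result is a local form of this statement for quadratic integrals and spacetimes with a non-degenerate horizon, without axial symmetry.

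\section{Einstein equations near a bifurcate horizon}

Let $(\mathcal M,g)$ be a smooth four-dimensional spacetime with $R_{ab}=\Lambda g_{ab}$. Let $\xi\not\equiv0$ be a Killing field vanishing on a connected spacelike surface $S$, which we orient, locally if necessary. On the normal planes of $S$ the field $\xi$ generates a boost at a constant rate, which we normalise to $1$.

The normal exponential map and an orthonormal normal frame give coordinates $(T,X,x^i)$ with $\xi=X\partial_T+T\partial_X$. Put $T=r\sinh t$ and $X=r\cosh t$. By the Gauss lemma,
\begin{equation}\label{metric}
g=-N^2(dt+A)^2+dr^2+\gamma
\end{equation}
for $r>0$, where $N$, $A$ and $\gamma$ are a function, a one-form and a metric on $S$ that depend on $r$. The Taylor series along $S$ of a smooth invariant tensor is built from $r^2$, $r\,dr$, $r^2dt$, $dr^2-r^2dt^2$ and $dx^i$. Hence
\[
N=r(1+N_1r^2+\cdots),\qquad A=A_0+r^2A_1+\cdots,\qquad \gamma=q+O(r^2)
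\]
are series of definite parity. All our calculations concern such series.

Let $K$, $\epsilon$ and $\Delta$ be the Gauss curvature, area form and Laplacian of $q$. Define
\begin{equation}
dA_0=\Omega\,\epsilon,\qquad u=K-\tfrac13\Lambda,\qquad Q=\tfrac12(\Lambda-K),\qquad \Psi=u+i\Omega .
\end{equation}
We call $(q,\Omega)$ the \emph{horizon data}. Up to conventions, $\Psi$ is $-2$ times the Weyl scalar $\Psi_2$ on $S$.

We use $q$ to identify vectors and covectors on $S$, and a hat denotes the trace-free part. In an oriented orthonormal frame $*e_1=e_2$ and $*e_2=-e_1$. We write
\[
d\theta=(\curl\theta)\,\epsilon,\qquad df_1\wedge df_2=J(f_1,f_2)\,\epsilon .
\]
Then $\dv(*\theta)=-\curl\theta$ and $J(f_1,f_2)=*df_1\cdot df_2$.

Symmetric tensors are treated as polynomials in a momentum $p$, with $h=|p|^2$. A dot is the derivative along the geodesic flow of $q$, so $\dot f=\frac12\{f,h\}$. Setting $p=m=(e_1+ie_2)/\sqrt2$ turns the dot into the operator $\eth$. On spin weight $s$ we have $[\bar\eth,\eth]=sK$, and for a function $f$
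\begin{equation}\label{divhess}
\dv\widehat{\Hess}f=\tfrac12d\Delta f+K\,df .
\end{equation}
A trace-free contravariant tensor whose $m\cdots m$ component is killed by $\eth$ is holomorphic, and this condition is conformally invariant. Applying the identity theorem in turn to $\eth^{j-1}f,\dots,\eth f$ gives a unique continuation property:
\begin{quote}
(UC) \textit{A real solution of $\eth^jf=0$ on a connected surface that is constant on an open set is constant.}
\end{quote}

That the horizon data determine the expansion of the metric is known \cite{Moncrief,Racz,KP}. We need the first coefficients explicitly.

\begin{lem}\label{expansion}
The coefficients of $N$, $A-A_0$ and $\gamma$ are natural differential expressions in $(q,\Omega)$. In particular $N_1=-K/6$ and $A_1=-\frac18*d\Omega$. Moreover $\Gamma:=\gamma^{ij}p_ip_j=h+r^2Qh+r^4G+\cdots$, where
\begin{equation}\label{G}
G=\left(\tfrac34Q^2-\tfrac1{12}QK-\tfrac1{16}\Delta Q-\tfrac1{16}\Omega^2\right)h+\tfrac1{24}\ddot Q .
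\end{equation}
\end{lem}

\begin{proof}
Let a bar refer to the metric $dr^2+\gamma$, let a prime be $\partial_r$, and put $B=dA$ and $L=\frac12\gamma^{-1}\gamma'=rL_1+r^3L_3+\cdots$. The Einstein equations for (\ref{metric}) include
\begin{gather*}
\bar\Delta N=-\Lambda N-\tfrac14N^3B_{ab}B^{ab},\qquad \bar\nabla^a(N^3B_{ab})=0,\\
\left(K_\gamma-L'-(\tr L+N'/N)L\right)^i{}_j=\Lambda\delta^i_j+N^{-1}(\Hess_\gamma N)^i{}_j-\tfrac12N^2B^{ic}B_{jc}.
\end{gather*}
For each $j\ge1$ they express $2jL_{2j-1}$, $2j(2j+1)N_j+\tr L_{2j-1}$ and $2j(2j+2)A_j$ through earlier coefficients. The form $A_0$ enters only through $\Omega$.

For $j=1$ they give $L_1=-Q$, $6N_1-2Q=-\Lambda$ and $8A_1=-*d\Omega$. Then $K_\gamma=K+r^2(QK+\frac12\Delta Q)+\cdots$, and the next order gives
\[
4L_3=\tfrac23QK-2Q^2+\tfrac12\Delta Q+\tfrac12\Omega^2-\tfrac13\Hess Q .
\]
Finally $(\gamma^{-1})'=-2L\gamma^{-1}$ gives $G=\frac12Q^2h-\frac12L_3(p,p)$.
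\end{proof}

Two consequences will be used. First, $A_0$ changes by an arbitrary exact form when the normal frame is boosted. So spacetimes with the same horizon data agree locally to infinite order along $S$.

Second, let $\eta$ be a local Killing field of $q$ with $\eta(\Omega)=0$. Then $\mathcal L_\eta A_0=-d\chi$ locally, and
\begin{equation}\label{lift}
\tilde\eta=\eta+\chi\,\xi
\end{equation}
commutes with $\xi$ and is a Killing field of $g$ to infinite order along $S$. For analytic $g$ both statements are exact near $S$.

\section{The Killing tensor equation on the horizon}

\subsection{Decomposition}

Let $E=p_t$, and from now on let $p_i$ be the canonical momentum minus $EA_i$. With $W=-N^{-2}=-r^{-2}-\frac13K+O(r^2)$, the geodesic Hamiltonian is $\frac12(p_r^2+\Gamma+WE^2)$. It describes a particle of charge $E$ in the magnetic field $B$ and the potential $\frac12WE^2$.

A symmetric tensor $F$ with $\mathcal L_\xi F=0$ has the form
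\begin{equation}
F=k\,p_r^2+p_r\,\beta+\cC+E\,(y\,p_r+\cY)+wE^2 ,
\end{equation}
where $\beta$ and $\cY$ are linear in $p_i$ and $\cC$ is quadratic. By smoothness $F$ is a series in the invariants $r^2$, $rp_r$, $E$ and $p_r^2-E^2/r^2$. Hence $\beta$ and $y$ are odd in $r$, while $k$, $\cC$, $\cY$ and $w+k/r^2$ are even, and all are regular. We write
\[
\cC=C+r^2C_1+r^4C_2+\cdots,\qquad \cY=Y+r^2Y_1+\cdots,\qquad w=-kr^{-2}+w_0+\cdots .
\]
On $S$ the tensor $F^a{}_b$ acts as $C$ on the tangent plane and as $k$ times the identity on the normal plane. We call $k$ the \emph{normal eigenvalue}.

The Killing equation says that $F$ is conserved. We sort it by powers of $E$ and $p_r$. Below, $v=\gamma^{-1}p$, and $d$ and the Poisson bracket refer to $S$. The terms without $E$ give
\begin{gather}
k'=0,\qquad \beta'=-\tfrac12\{k,\Gamma\},\qquad \cC'=k\Gamma'-\tfrac12\{\beta,\Gamma\},\label{A1}\\
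\{\cC,\Gamma\}=\beta\,\Gamma'.\label{A2}
\end{gather}
The terms linear in $E$ give
\begin{gather}
y'=A'(\beta),\qquad \cY'=-2kA'(v)+2\cC(A',p)-B(\beta,v)-\tfrac12\{y,\Gamma\},\label{B1}\\
\beta A'(v)+2B(\cC p,v)-\tfrac12y\Gamma'+\tfrac12\{\cY,\Gamma\}=0.\label{B2}
\end{gather}
The terms in $E^2$ and $E^3$ give
\begin{gather}
w'=kW'+\tfrac12dW(\beta)+A'(\cY),\label{C1}\\
dw(v)=\tfrac12\beta W'+\cC(dW,p)-yA'(v)-B(\cY,v),\label{C2}\\
yW'+dW(\cY)=0.\label{D}
\end{gather}

At $t=0$, $E$ is $r$ times a component of the normal momentum. So a term $E^jr^l$ in these equations belongs to order $j+l$ of the Taylor series of $\nabla_{(a}F_{bc)}$ along $S$. The rest of this section uses only orders up to four.

\subsection{The equations through third order}

Integrating (\ref{A1}) gives $\beta=-r\dot k-\frac13r^3Q\dot k+\cdots$ and
\begin{equation}\label{C12}
C_1=kQh+\tfrac12\ddot k,\qquad C_2=kG+\tfrac13Q\ddot k+\tfrac1{12}\dot Q\dot k-\tfrac18h\,dk\cdot dQ .
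\end{equation}

At order $r^0$, (\ref{A2}) says $\dot C=0$, so $C$ is a Killing tensor of $q$. Put $C=\tau q+\hat C$ and $\kappa=C(m,m)$. Then
\begin{equation}\label{CK}
\eth\kappa=0,\qquad \dv\hat C=-2d\tau,\qquad \eth^2\tau=K\kappa .
\end{equation}
The third equation follows from the first two, since $\eth\bar\eth\kappa=-2K\kappa$.

At order $r^2$, (\ref{A2}) reads $\dot C_1=h\,(C(dQ,p)-Q\dot k)$, that is,
\begin{equation}\label{ermakov}
\tfrac12\dddot k+h\left(2Q\dot k+k\dot Q-C(dQ,p)\right)=0 .
\end{equation}
For $C=0$ this is the Ermakov--Lewis condition \cite{Lewis} for a quadratic invariant of the normal Jacobi equation along the geodesics of $S$. Setting $p=m$ gives
\begin{equation}\label{k3}
\eth^3k=0 .
\end{equation}
With (\ref{divhess}) this implies $\dddot k=h\,(\frac34d\Delta k+\frac12K\,dk)\cdot p$. The rest of (\ref{ermakov}) is therefore
\begin{equation}\label{vec}
\tfrac34\,d\Delta k+\left(2\Lambda-\tfrac32K\right)dk=(k-C)\,dK .
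\end{equation}

At order $r^0$, (\ref{B2}) is $\dot Y+2\Omega\,\epsilon(Cp,p)=0$. Its trace gives $\dv Y=0$. So locally $Y=*d\psi$, with
\begin{equation}\label{psi}
\widehat{\Hess}\,\psi=-2\Omega\,\hat C .
\end{equation}

Equation (\ref{D}) gives $y=\frac16r^3J(\psi,K)+\cdots$. Since $A'=-\frac r4*d\Omega+\cdots$, equations (\ref{B1}) then give
\begin{equation}\label{J1}
2J(\psi,K)=J(\Omega,k),\qquad Y_1=\tfrac14(k-C)*d\Omega+\tfrac12\Omega*dk .
\end{equation}

The tangential part of $B$ is $(\Omega-\frac18r^2\Delta\Omega+\cdots)\,\epsilon$. Using the order $r^0$ to cancel the terms containing $Q\dot Y$, the order $r^2$ of (\ref{B2}) is
\begin{equation}\label{mag}
\tfrac14\dot k\,(*d\Omega\cdot p)-\tfrac14\Delta\Omega\,\epsilon(Cp,p)+\Omega\,\epsilon\big((\Hess k)p,p\big)+\dot Y_1-\tfrac12h\,J(\psi,Q)=0 .
\end{equation}

Finally, the order $r^0$ of (\ref{C2}) is
\begin{equation}\label{w0}
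dw_0=\tfrac23Q\,dk-\tfrac13C\,dK+\Omega\,d\psi .
\end{equation}

The next lemma is the step that produces a second symmetry.

\begin{lem}\label{jac}
$J(\Psi,\tau)=J(\Psi,k)=J(\Psi,\psi)=0$ and $\curl(C\,dK)=0$.
\end{lem}

\begin{proof}
Suppose $\widehat{\Hess}f=U\hat C$. Taking the curl of the divergence, and using (\ref{divhess}) and (\ref{CK}), gives
\begin{equation}\label{ident}
\curl(\hat C\,dU)=2J(U,\tau)+J(K,f).
\end{equation}
With $f=\tau$ and $U=K$ this yields $\curl(C\,dK)=2J(K,\tau)$. The curl of (\ref{vec}) is $\curl(C\,dK)=\frac12J(K,k)$. Hence $J(K,\sigma)=0$ for $\sigma=k-4\tau$.

Next take the trace of (\ref{mag}). The second and third terms are trace-free, and
\[
\dv Y_1=-\tfrac14J(\Omega,k)-\tfrac14\dv(C*d\Omega).
\]
By (\ref{J1}) the trace becomes $\dv(C*d\Omega)=J(\Omega,k)$. As $\hat C$ anticommutes with $*$, this says
\[
\curl(\hat C\,d\Omega)=J(\Omega,k-\tau).
\]
On the other hand, (\ref{ident}) with $f=-\psi/2$ and $U=\Omega$, together with (\ref{J1}), gives
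\[
\curl(\hat C\,d\Omega)=J(\Omega,2\tau+\tfrac14k).
\]
So $J(\Omega,\sigma)=0$ as well.

Equation (\ref{J1}) now reads $J(K,\psi)=-2J(\Omega,\tau)$, and the curl of (\ref{w0}) reads $J(\Omega,\psi)=2J(K,\tau)$. Altogether
\begin{equation}\label{cx}
J(\Psi,\sigma)=0,\qquad J(\Psi,\psi)=2i\,J(\Psi,\tau).
\end{equation}
It remains to show $J(\Psi,\tau)=0$, and by continuity a dense set suffices.

Where $d\sigma\ne0$ we have $d\Psi=z\,d\sigma$ with $z$ complex, so $z\,[J(\sigma,\psi)-2iJ(\sigma,\tau)]=0$. Both Jacobians are real, hence $zJ(\sigma,\tau)=0$.

Now take an open set on which $\sigma$ is constant. Where $\kappa$ vanishes identically, $\tau$ is constant by (\ref{CK}). Where $\kappa\neq0$, we have $0=\eth^3k=4\kappa\,\eth K$. There $K$ is constant, and so $J(\Omega,\tau)=-\frac12J(K,\psi)=0$.
\end{proof}

We also need two equations of spin weight two. By (\ref{divhess}) and (\ref{k3}),
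\[
\tfrac12\eth^2\Delta k=-3K\eth^2k-\eth K\,\eth k .
\]
If $C\,dK=0$, applying $\eth$ to the $m$ component of (\ref{vec}) therefore gives
\begin{equation}\label{spin2}
k\,\eth^2U+4\,\eth k\,\eth U+6U\,\eth^2k=0
\end{equation}
for $U=u$. If $C=0$, setting $p=m$ in (\ref{mag}) and using $*\theta\cdot m=i\,\theta\cdot m$ gives (\ref{spin2}) for $U=\Omega$.

\subsection{The fourth order}

At order $r^4$, (\ref{A2}) reads
\[
\dot C_2+\tfrac12\{C_1,Qh\}+\tfrac12\{C,G\}+2G\dot k+\tfrac13Q^2h\dot k=0 .
\]
We need it only when $C\,dK=0$. In that case $\dot C_1=-Qh\dot k$ and $\dddot k=-h(4Q\dot k+2k\dot Q)$. With (\ref{C12}) it becomes
\begin{equation}\label{four}
k\dot G+3G\dot k+\tfrac12\{C,G\}+\tfrac5{12}\dot Q\ddot k+\tfrac1{12}\ddot Q\dot k
=h\left[2Q^2\dot k+\tfrac53kQ\dot Q+\tfrac18(dk\cdot dQ)^{\textstyle\cdot}+\tfrac12(\Hess k)(dQ,p)\right].
\end{equation}
From here on $r$ rarely appears, and a prime denotes the derivative of a function of one variable.

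\begin{lem}\label{fourth}
(i) If $K$ is constant on an open set, then there
\begin{equation}\label{constK}
(k-C)\,d|\Psi|^2+3|\Psi|^2dk=0 .
\end{equation}
(ii) Suppose $C=0$ and $q=dx^2/P+P\,d\phi^2$, with $P$, $k$ and $\Omega$ functions of $x$. Then
\begin{equation}\label{odes}
k'''=0,\qquad (kP)'''=-4\Lambda k',\qquad k\Psi''+4k'\Psi'+6k''\Psi=0,\qquad (k^3|\Psi|^2)'=0 .
\end{equation}
\end{lem}

\begin{proof}
(i) Inserting (\ref{G}) in (\ref{four}) gives
\[
(k-C)\,d\Omega^2+3(\Omega^2+2Qu)\,dk=0 .
\]
If $u=0$ this is (\ref{constK}). If $u\ne0$, then (\ref{spin2}) gives $\eth^2k=0$, so $\frac12d\Delta k=-K\,dk$. Equation (\ref{vec}) becomes $(2\Lambda-3K)\,dk=0$, which is $(2Q-u)\,dk=0$. Again (\ref{constK}) follows.

(ii) Here $K=-\frac12P''$ and $\ddot x=\frac12P'h$, so $\eth^2x=0$. The first three equations are (\ref{k3}), (\ref{vec}) and (\ref{spin2}).

For the last, note that $G=G_0h+\frac1{24}Q''\dot x^2$, where
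\[
G_0=\tfrac{11}{12}Q^2-\tfrac1{12}\Lambda Q-\tfrac1{16}PQ''-\tfrac1{24}P'Q'-\tfrac1{16}\Omega^2 .
\]
The polynomials $\dot x^3$ and $h\dot x$ are independent. The coefficient of $h\dot x$ in (\ref{four}) gives
\[
kG_0'+3k'G_0+\tfrac1{24}kP'Q''-\tfrac18k'P'Q'-\tfrac58Pk''Q'-\tfrac18Pk'Q''-2Q^2k'-\tfrac53kQQ'=0 .
\]
Put $\mathcal E=ku''+4k'u'+6k''u$. Using $Q=\frac13\Lambda-\frac12u$, $P''=-2K$ and $k'''=0$, the left side equals
\[
\tfrac1{32}(P\mathcal E)'-\tfrac3{16}k''P'u-\tfrac38k'Qu-\tfrac1{16}\left(k(\Omega^2)'+3k'\Omega^2\right).
\]
We know that $\mathcal E=0$, and the second equation of (\ref{odes}) says $3k''P'=2ku'+(6u-2\Lambda)k'$. What remains is $-\frac1{16}\left(k(|\Psi|^2)'+3k'|\Psi|^2\right)=0$.
\end{proof}

\section{Initial data on horizons with a Killing tensor}

\subsection{The horizons of Carter's metrics}

For real constants $b,c,M,n$ put $k_0=b^2+x^2$ and consider the horizon data
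\begin{equation}\label{data}
q=\frac{dx^2}{P}+P\,d\phi^2,\qquad P=c-\frac\Lambda3x^2+2\re\frac{M+in}{b+ix},\qquad \Psi=\frac{2(M+in)}{(b+ix)^3},
\end{equation}
with $\epsilon=dx\wedge d\phi$. Data of this form appear in the study of type D horizons \cite{LP,DLP}.

To find their bulk, take the Kerr--NUT--(anti-)de Sitter metric \cite{Carter,Plebanski}
\begin{equation}\label{carter}
-\frac{\mathcal R}{\Sigma}(dt_1-x^2dt_2)^2+\frac\Sigma{\mathcal R}d\rho^2+\frac\Sigma{\mathcal P}dx^2+\frac{\mathcal P}\Sigma(dt_1+\rho^2dt_2)^2,\qquad \Sigma=\rho^2+x^2,
\end{equation}
with $\mathcal P=k_0P$ and
\[
\mathcal R=\left(c+\tfrac13\Lambda\rho^2\right)(b^2-\rho^2)+2M(b-\rho).
\]
This is the general member of the family with a root of $\mathcal R$ at $\rho=b$. Let
\[
\delta=\tfrac12\mathcal R'(b)=-M-bc-\tfrac13\Lambda b^3 .
\]
Set $\rho=b+\delta s$, $t_2=-t/\delta$, $t_1=\phi-b^2t_2$ and $\mathcal R=\delta^2R(s)$. The metric becomes
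\begin{equation}\label{model}
-\frac R\Sigma(k_0\,dt+\delta\,d\phi)^2+\frac\Sigma Rds^2+\frac\Sigma{\mathcal P}dx^2+\frac{\mathcal P}\Sigma\left(d\phi-(2bs+\delta s^2)\,dt\right)^2 .
\end{equation}
Here $R=2s+O(s^2)$ is a polynomial in $s$ and $\delta$. So (\ref{model}) is defined at $\delta=0$ too, where it is Einstein by continuity. That case is the near-horizon limit at a double root.

The metric (\ref{model}) differs from $\Sigma\,(ds^2/R-R\,dt^2)$ by terms that are regular in $s$, $s\,dt$, $dx$ and $d\phi$. Kruskal coordinates therefore extend it analytically over a bifurcation surface at $s=0$, with unit surface gravity. The induced metric is $q$, and
\begin{equation}\label{Aphi}
A_0=\frac{\delta+bP}{k_0}\,d\phi=\left(\re\frac{M+in}{(b+ix)^2}-\frac{\Lambda b}3\right)d\phi .
\end{equation}
Differentiating shows that its horizon data are (\ref{data}). Carter's Killing tensor for this metric has normal eigenvalue $k_0$, up to a constant factor and an added constant.

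\subsection{Local solution of the horizon equations}

\begin{prop}\label{local}
Suppose $F$ is invariant and satisfies the Killing equation through fourth order along $S$. Then every non-empty open subset of $S$ contains a non-empty open set on which one of the following holds.

(I) $k$ is constant, and $C-kq$ is a linear combination of products of Killing fields of $q$ that preserve $\Omega$.

(II) $\Psi=0$ and $dk\neq0$.

(III) The data have the form (\ref{data}) with $M+in\ne0$, and $k=\alpha|\Psi|^{-2/3}+\alpha'$ for constants $\alpha\ne0$ and $\alpha'$.
\end{prop}

\begin{proof}
We shrink the open set freely.

Suppose first that $\Psi$ is constant. If $dk\ne0$, then (\ref{constK}) gives (II). If $k$ is constant we have (I), because Killing tensors in constant curvature are combinations of products of Killing fields \cite{Takeuchi,Thompson}. So assume $d\Psi\neq0$.

\emph{Step 1: we may take $C=0$.} If $\hat C=0$, then $\tau$ is constant and we subtract $\tau g$ from $F$. Otherwise let $e_1,e_2$ be an eigenframe of $C$, with eigenvalues $\lambda_1\ne\lambda_2$. The Killing equation for $C$ gives
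\[
e_1(\lambda_1)=e_2(\lambda_2)=0,\qquad\text{and hence}\qquad 2C\,d\tau=d(\lambda_1\lambda_2).
\]
We claim that $d\Psi$ is a complex multiple of an eigenvector.

If $K$ is constant, we may assume $d\Omega^2\ne0$. By Lemma \ref{jac}, $dk$ is parallel to $d\Omega$, and the claim follows from (\ref{constK}).

If $dK\neq0$, we may assume $d\tau\ne0$, since $\eth^2\tau=K\kappa$. By Lemma \ref{jac}, $\Psi$ and $k$ are then functions of $\tau$. Write $\tau_j=e_j(\tau)$ and suppose $\tau_1\tau_2\ne0$ on an open set. Since $C\,d\tau$ is closed,
\[
0=\curl(C\,dK)=K''(\lambda_2-\lambda_1)\tau_1\tau_2 ,
\]
so $K''=0$. By (\ref{CK}) and (\ref{k3}),
\[
0=\eth^3k=\eth\tau\left[(k'K'+3k''K)\,\kappa+k'''(\eth\tau)^2\right].
\]
In the eigenframe $\kappa$ is real and non-zero, while $(\eth\tau)^2$ is not real. Hence $k'''=0$ and $k'K'+3k''K=0$. Differentiating the latter gives $4k''K'=0$, so $k''=0$ and then $k'=0$. Now (\ref{vec}) says that $dK$ is an eigenvector, which contradicts $\tau_1\tau_2\ne0$. This proves the claim.

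Label the frame so that $e_2(\Psi)=0$. Then $J(\Psi,\tau)=0$ gives $e_2(\tau)=0$. So $e_2(\lambda_1)=0$ and $\lambda_1$ is constant. Thus $C-\lambda_1q=\pm\eta\otimes\eta$ with $\eta$ parallel to $e_2$. The square of $\eta\cdot p$ is conserved, so $\eta$ is a Killing field, and it preserves $\Omega$. We subtract $\lambda_1g\pm\tilde\eta\otimes\tilde\eta$ from $F$, using (\ref{lift}). This makes $C=0$ and changes $k$ by a constant.

\emph{Step 2: $k$ constant.} If $k\ne0$, then (\ref{vec}) gives $dK=0$ and (\ref{constK}) gives $d\Omega=0$, contrary to $d\Psi\neq0$. So $k=0$, and the original tensor satisfies (I).

\emph{Step 3: $k\neq0$ and $dk\ne0$.} By Lemma \ref{jac}, $\Psi$ is a function of $k$. Let $U$ be one of $u,\Omega$ that is non-zero. Equation (\ref{spin2}) becomes
\[
(kU'+6U)\,\eth^2k+(kU''+4U')(\eth k)^2=0 .
\]
If the first coefficient vanished on an open set, so would the second. But $U=k^{-6}$ gives $kU''+4U'=18k^{-7}$. Hence we may assume $\eth^2k=\varphi(k)(\eth k)^2$ with $\varphi$ real.

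A non-constant solution $x(k)$ of $x''+\varphi x'=0$ then satisfies $\eth^2x=0$. So $*dx$ is a Killing field, and $q=dx^2/P+P\,d\phi^2$ with $P=|dx|^2$ a function of $x$. Lemma \ref{fourth}(ii) applies.

\emph{Step 4: solving (\ref{odes}).} The function $k$ is a polynomial in $x$ of degree one or two. The linear equation for $\Psi$ has the following bases of solutions, where $x_1,x_2$ are the roots of $k$:
\[
\begin{array}{ll}
\text{degree one:}&1,\quad (x-x_1)^{-3};\\
\text{distinct roots:}&(x-x_1)^{-3},\quad (x-x_2)^{-3};\\
\text{double root:}&(x-x_1)^{-3},\quad (x-x_1)^{-4}.
\end{array}
\]
So $\Psi$ is rational, and $\Psi\bar\Psi$ is a non-zero multiple of $k^{-3}$ as a rational function.

At a real point $\Psi\bar\Psi$ has even order. Hence $k$ has no simple real root, and after a translation of $x$ it is a multiple of $k_0=b^2+x^2$. If $b\ne0$ and both basis solutions occurred in $\Psi$, then $\Psi\bar\Psi$ would have a pole of order six at $x=ib$, instead of three. If $b=0$, a term $x^{-4}$ would give a pole of order eight instead of six. Changing the sign of $b$ if necessary, we get $\Psi=2(M+in)(b+ix)^{-3}$.

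Integrating $P''=-2K$ gives the function $P$ of (\ref{data}) plus a term $c_1x$. The equation $(kP)'''=-4\Lambda k'$ forces $c_1=0$. This is (III).
\end{proof}

\subsection{The bulk}

\begin{thm}\label{main}
Let $(\mathcal M,g)$ be a smooth four-dimensional spacetime with $R_{ab}=\Lambda g_{ab}$, and let $S$ be a connected bifurcation surface of a Killing field $\xi$. Let $F$ be a Killing tensor near $S$ with $\mathcal L_\xi F=0$ and normal eigenvalue $k$. Then $\eth^3k=0$ on $S$, and the following hold.

(a) Suppose $k$ is constant. Near each point of a dense open subset of $S$, $F$ agrees to infinite order along $S$ with a linear combination of $g$, $\xi\otimes\xi$ and symmetric products involving $\xi$ and fields of the form (\ref{lift}).

(b) Suppose $k$ is not constant. Then either $\Psi\equiv0$ and $g$ has constant curvature to infinite order along $S$, or $\Psi$ has no zeros and $k=\alpha|\Psi|^{-2/3}+\alpha'$ with constants $\alpha\ne0$, $\alpha'$. In the second case there is one set of constants $b,c,M,n$ such that, near every point of $S$ outside a discrete set, the data are (\ref{data}) and $g$ agrees with (\ref{model}) to infinite order along $S$.

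(c) Statement (b) remains true if the Killing equation holds only through fourth order along $S$. It is false if fourth order is replaced by third.
\end{thm}

\begin{proof}
(a) Only alternative (I) of Proposition \ref{local} can occur. After subtracting $kg$ and products of fields (\ref{lift}) we have $k=C=0$. By (\ref{psi}) and Lemma \ref{jac}, $Y$ is then a Killing field of $q$ preserving $\Omega$. Subtracting the product of $\xi$ and $\tilde Y$ makes $Y=0$. Now (\ref{A1}) and (\ref{B1}) show that the series $\beta$, $\cC$, $y$ and $\cY$ vanish. By (\ref{C1}) and (\ref{C2}), $w$ is constant. What is left is a multiple of $\xi\otimes\xi$.

(b) By (\ref{k3}) and (UC), $k$ is not constant on any open set, so (I) never occurs. If $\Psi\equiv0$, the data are those of a boost in a space of constant curvature, and Lemma \ref{expansion} applies.

Otherwise let $S'$ be a component of $\{\Psi\ne0\}$. Alternative (III) holds on a dense subset of $S'$. By continuity, a branch $f$ of $\Psi^{-1/3}$ on the universal cover of $S'$ satisfies
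\begin{equation}\label{typeD}
\eth^2f=\eth^2\bar f=0 .
\end{equation}
These are the two type D equations that are assumed in \cite{LS}.

Fix one patch of type (III). There $\zeta f=b+ix$ for a cube root $\zeta$ of $2(M+in)$. By (UC), $\re(\zeta f)=b$ on the whole cover, and we extend $x$ as $\im(\zeta f)$. Then $K=-\frac12P''(x)$ everywhere, with the $P$ of the chosen patch. From $\eth^2x=0$ and (\ref{divhess}) we have
\[
d\Delta x=-2K\,dx,\qquad d|dx|^2=\Delta x\,dx .
\]
Hence $\Delta x=P'(x)$ and $|dx|^2=P(x)$ everywhere. So (\ref{data}) holds with the same constants wherever $dx\neq0$. The zeros of $dx$ are isolated, because $\eth x$ is holomorphic.

By (\ref{typeD}), $\eth^3|f|^2=0$. So (UC) extends the relation $k=\alpha|\Psi|^{-2/3}+\alpha'$ from the patch to all of $S'$. As $k$ is continuous on $S$, $\Psi$ cannot tend to zero at a boundary point of $S'$. Thus $S'=S$. Lemma \ref{expansion} identifies the metric.

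(c) The proof of (b) used only Proposition \ref{local} and (\ref{k3}), which need the Killing equation through fourth order.

For the counterexample take $\Lambda=0$. Let $q$ and $k=k_0$ be those of the horizon of a rotating Kerr black hole, and replace $\Omega$ by $0$. These analytic data belong to a vacuum spacetime \cite{KP}, in which we may take $A=0$.

Put $C=0$ and $y=\cY=0$, so that (\ref{B1}), (\ref{B2}) and (\ref{D}) hold identically. Choose $w_0$ by (\ref{w0}), which is possible since $Q$ and $k$ are functions of $x$. Determine the other coefficients from (\ref{A1}) and (\ref{C1}), and truncate the series at a high order. Equation (\ref{ermakov}) involves only $q$, $k$ and $C$, so it holds here because it holds for Kerr. The errors are $O(r^4)$ in (\ref{A2}) and $O(r^2)$ in (\ref{C2}), both of order four.

However, now $\Psi=K=2Mb(b^2-3x^2)/k_0^3$. The function $K^2(k_0-\alpha')^3$ has a pole at $x=ib$ for every $\alpha'$, so it is not constant. Thus (b) fails.
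\end{proof}

\begin{cor}\label{analytic}
If $g$ is analytic, an irreducible Killing tensor with $\mathcal L_\xi F=0$ exists locally near $S$ if and only if $g$ is locally (\ref{model}) with $\delta\neq0$ and $M+in\ne0$.
\end{cor}

\begin{proof}
Killing tensors of an analytic metric are analytic, so agreement to infinite order is now exact. Local Killing fields continue analytically along curves \cite{Nomizu}, so reducibility near one point implies it near every point. Hence $F$ is reducible in case (a), and also when $\Psi\equiv0$ \cite{Takeuchi,Thompson}.

If $\delta=0$, then $R=2s+\mu s^2$ for a constant $\mu$. In terms of canonical momenta, the metric (\ref{model}) then has the linear integrals
\[
L_\pm=e^{\pm t}\left[R^{1/2}p_s\mp R^{-1/2}\big((1+\mu s)p_t-2bs\,p_\phi\big)\right].
\]
They satisfy
\[
L_+L_-+p_t(\mu p_t-4b\,p_\phi)=Rp_s^2-R^{-1}(p_t+2bs\,p_\phi)^2 ,
\]
as is known for the extreme Kerr throat \cite{Galajinsky}. This reducible tensor has normal eigenvalue $k_0$. Subtracting a multiple of it from $F$ brings us to case (a).

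Conversely, let $\delta\ne0$ and $M+in\ne0$. The Weyl scalar is proportional to $(\rho+ix)^{-3}$, so every Killing field preserves $\rho$ and $x$. One that vanishes at a generic point fixes $d\rho$, $dx$ and the two principal null directions there, and is therefore zero. So the Killing fields are spanned by $\partial_t$ and $\partial_\phi$. Their products have $k=0$, while Carter's tensor has non-constant $k$.
\end{proof}

\begin{cor}\label{closed}
Let $S$ be closed and oriented, and suppose the second case of Theorem \ref{main}(b) holds with $\delta\neq0$. This is so, for instance, if $g$ is analytic and $F$ is irreducible. Then $S$ is a sphere and (\ref{model}) is a rotating Kerr--(anti-)de Sitter metric. The conformal structure of $S$ and the function $k$ determine this metric up to a constant factor, and a given $\Lambda\ne0$ fixes the factor.
\end{cor}

\begin{proof}
The holomorphic tensor $\eth^2k$ is a non-zero multiple of $(\eth x)^2$, and it vanishes where $x^2$ is maximal. So $S$ has positive Euler characteristic and is a sphere.

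Then $x$ and $A_0$ are globally defined. The Killing field $*dx$ has exactly two zeros, at the extreme values $x_\pm$ of $x$, and $P(x_\pm)=0$. By Stokes' theorem $\int\Omega\,\epsilon=0$. By (\ref{Aphi}) this means $\delta/k_0(x_+)=\delta/k_0(x_-)$, so $x_\pm=\pm a$ for some $a>0$. Since $x$ takes the value $0$, we have $b\ne0$. Also $P(a)=P(-a)$ gives $n=0$.

The data are unchanged by
\[
(x,b,c,M,\phi)\mapsto(\lambda x,\lambda b,\lambda^2c,\lambda^3M,\phi/\lambda),
\]
so we can arrange $\mathcal P(0)=a^2$. Then
\[
\mathcal P=(a^2-x^2)\left(1+\tfrac13\Lambda x^2\right),\qquad \mathcal R=(\rho^2+a^2)\left(1-\tfrac13\Lambda\rho^2\right)-2M\rho ,
\]
which is Kerr--(anti-)de Sitter.

The function $k$ is affine in $x^2$. Its critical set consists of the two poles and the equator, so it determines $\hat x=x/a$ up to sign. Let $z$ be a holomorphic coordinate with the poles at $0$ and $\infty$. Then $d\log|z|$ is a constant multiple of $dx/P$, and so
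\[
\frac{d\hat x}{d\log|z|}=\mathrm{const}\cdot\frac{(1-\hat x^2)(1+\frac13\Lambda a^2\hat x^2)}{\hat x^2+b^2/a^2}.
\]
The equation $\mathcal R(b)=0$ reads $2Mb=(a^2+b^2)(1-\frac13\Lambda b^2)$. Since $M\ne0$, no factor cancels in the fraction. We can therefore read off $b^2/a^2$ and $\Lambda a^2$, and then $M/b$. The common sign of $b$ and $M$ is changed by $\rho\mapsto-\rho$. Only the scale $a$ is left.
\end{proof}

We can summarise the correspondence as follows.
\begin{quote}
\textbf{Horizon holography:} \textit{In an analytic vacuum spacetime, an irreducible Killing tensor commuting with the horizon Killing field induces one real scalar $k$ on the bifurcation surface, with holomorphic trace-free Hessian. If that surface is closed, the Riemann surface and $k$ determine the four-dimensional metric near the horizon up to scale.}
\end{quote}

\section{Conclusion}

A Killing tensor alone cuts the two free functions of horizon data down to finitely many constants, and the resulting bulk is of type D. In particular, an analytic vacuum black hole that is distorted away from the Kerr--NUT--(anti-)de Sitter family has no irreducible Carter constant commuting with $\xi$. This holds whatever the strength or symmetry of the distortion, and whatever sources produce it far from the horizon.

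Two of the hypotheses are weaker than they look. First, $F$ need only be given in one exterior wedge. The jet $(F,\nabla F,\nabla\nabla F)$ is parallel for a smooth linear connection built from $g$, so $F$ extends smoothly up to $S$, and we used only its Taylor series there. The theorem thus also applies to non-degenerate Killing horizons that are completed to bifurcate ones as in \cite{RW}.

Second, for a rotating black hole it is enough that $F$ commute with the stationary field $\xi-\eta$, where $\eta$ is a periodic Killing field commuting with $\xi$. Indeed, $\xi$ acts on jets at a point of $S$ by a boost, so it acts diagonalisably on the Killing tensors, with real eigenvalues. The eigenvalues of $\eta$ are imaginary, so $\mathcal L_\xi F=\mathcal L_\eta F$ forces both to vanish.

For metrics that are only smooth, we have identified the geometry to infinite order along $S$. By R\'acz's uniqueness theorem \cite{Racz} the identification is exact near $S$ in the domain of dependence of the horizon, but we have not proved this in the exterior. We have also not treated degenerate horizons, Killing tensors that do not commute with $\xi$, conformal Killing tensors, higher valence or matter fields. Conformal Killing tensors seem the natural next case. The term $c_1x$ that was excluded in Step 4 suggests that the accelerating black holes would reappear there.

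\end{document}
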